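# Integral seminormal representations of Iwahori-Hecke algebras of all finite types

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

For every finite Coxeter group, every choice of parameters and every chain of parabolic subgroups, we construct seminormal bases of the irreducible representations of the Iwahori-Hecke algebra which are normalized by an integrality condition. The norms of the basis vectors, or their Gram determinants where the branching has multiplicities, are given by a closed product formula in the characters of the groups in the chain. We deduce an analogue of Young's formula for the diagonal entries and a criterion for specializing the representations. We also give a complete commuting set of Jucys-Murphy elements in every type, including $E_8$ and $H_4$.

## 0. INTRODUCTION

Ram [Ra] showed that the squares of the longest elements in a chain of parabolic subalgebras play the role of Jucys-Murphy elements. If their eigenvalues separate the paths in the branching graph, they determine each seminormal basis vector up to a scalar. He then computed the representations in types $A$, $B$, $D$ and $G_2$.

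This leaves three difficulties. The separation hypothesis fails in type $E_8$. The scalars are arbitrary rational functions, so the method says nothing about special values of the parameters. Finally, closed formulas have to be found one type at a time.

In this paper the scalars are fixed by the integral structure of the Hecke algebra, with no separation hypothesis. For a multiplicity free chain, the norm of the vector indexed by a path is then the product, over the edges $\nu\to\lambda$ of the path, of the factors

$$g_{\lambda\nu}=\prod_{\mu\supset\nu}h_{\lambda\mu}\Big/\prod_{\kappa\subset\lambda}h_{\kappa\nu}.$$

Here the $h_{\lambda\mu}$ are explicit products, defined in (1.2), which take the place of the $q$-analogues of axial distances. This is the main result (Theorems 1.4 and 1.5). In section 4 it gives Young's diagonal formula in all types with equal parameters, and a version over the integers for Weyl groups. Section 5 supplies the additional commuting elements that [Ra, §2] asks for in type $E_8$. The examples in section 6 can be read directly after section 1.

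One would most like a closed formula for every matrix entry, and I have not obtained this. When a generator acts by a block of size greater than two, the results below give the ratios of opposite entries and one principal minor, but not the individual entries. On a double edge they give the determinant of the integral Gram matrix, but not its entries. The version over the integers omits the bad primes.

*History*

Seminormal forms in the classical types are due to Young and Hoefsmit. Ram and Taylor [RT] treated $F_4$, and Poulain d'Andecy [PdA] constructed certain families in types $ADE$. Product formulas for the norms are due to James and Murphy [JMu] and Dipper and James [DJ] in type $A$, and to James and Mathas [JMa] for the cyclotomic algebras. Mathas [Ma] developed the formalism for cellular algebras with Jucys-Murphy elements. In the exceptional types, Gram matrices were found by machine by Geck and Müller [GM].

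The lattices of Theorem 1.4(a) are essentially known. They are versions of the cell modules of Geck [Ge2], and their relation to Cherednik algebras is in [GGOR, §6] and [CGG, §4], whose arguments I have adapted. Proposition 2.5 is a sum formula of Jantzen type, and I claim no priority for it. It rests on an identity of Dunkl and Opdam [DO], and the idea of computing such a formula as an Euler characteristic is used in [AK]. As far as I know, the branching formula of Theorem 1.4(c) and its consequences are new. A sum formula for the Hecke algebra alone does not give it, because the classes of the specialized cell modules are linearly dependent.

## 1. WHICH SEMINORMAL BASIS?

Let $W$ be a finite Coxeter group with complex reflection representation $\mathfrak h$. Let $\Lambda=\mathbb Z^r$ be ordered lexicographically. Let $A=\mathbb C[\Lambda]$, with basis $q^\alpha$, and let $K$ be its fraction field. Choose an element $\omega_t\in\Lambda$ for each reflection $t$, depending only on the conjugacy class of $t$. The Iwahori-Hecke algebra $H$ is generated over $A$ by elements $T_s$, subject to the braid relations and

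$$(T_s-q^{\omega_s})(T_s+q^{-\omega_s})=0 .$$

This includes the algebras $H(p^2,q^2)$ of [Ra], and all integer weight functions.

The algebra $KH$ is semisimple and is already split over $\mathbb R(\Lambda)$ ([GP, §9.3], [GJ, §1.2]). Its irreducible modules $V^\lambda$ correspond to the irreducible characters $\chi^\lambda$, $\lambda\in\hat W$. Write $e_\lambda$ for the central idempotents, and $*$ for the anti-involution which fixes each $T_s$. A bilinear form is *invariant* if $h^*$ is adjoint to $h$ for all $h$. In a basis of $V^\lambda$ defined over $\mathbb R(\Lambda)$, an invariant symmetric form is

$$B_\lambda(x,y)=\sum_{w\in W} (T_wx)\cdot(T_wy). \tag{1.1}$$

The *content* of $\lambda$ is

$$c(\lambda)=\sum_t\omega_t\,\chi^\lambda(t)/\chi^\lambda(1)\in\Lambda,$$

where the sum is over all reflections. The element $T_{w_0}^2$ acts on $V^\lambda$ by $q^{2c(\lambda)}$ [Ra, Proposition 2.4].

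Throughout, $W'$ is a standard parabolic subgroup, with Hecke algebra $H'$. We take $\lambda,\mu\in\hat W$ and $\kappa,\nu\in\hat W'$, and we write $m_{\lambda\nu}$ for the multiplicity of $\nu$ in $\lambda$.

*The products*

For $j\ge1$ define the integer

$$a_{\lambda\mu}(j)=\frac1{|W|}\sum_{w\in W}\chi^\lambda(w)\chi^\mu(w)\operatorname{tr}(w^j,\mathfrak h).$$

If $c(\lambda)>c(\mu)$, write $c(\lambda)-c(\mu)=d\theta$, with $d\ge1$ and $\theta$ primitive in $\Lambda$, and put

$$h_{\lambda\mu}=\prod_{j=1}^{2d}\bigl(1-e^{-\pi ij/d}q^\theta\bigr)^{a_{\lambda\mu}(j)}. \tag{1.2}$$

Otherwise put $h_{\lambda\mu}=1$. Define $h_{\kappa\nu}$ in the same way for $W'$, and put

$$g_{\lambda\nu}=\prod_{\mu\in\hat W}h_{\lambda\mu}^{\,m_{\mu\nu}}\Big/\prod_{\kappa\in\hat W'}h_{\kappa\nu}^{\,m_{\lambda\kappa}} . \tag{1.3}$$

*Lattices*

A *lattice* in a $K$-vector space is a finitely generated $A$-submodule which spans it. A $KH'$-module $E$ decomposes as $\bigoplus_cE_c$ according to the contents of its constituents. Let $\mathrm{pr}_c$ be the projection onto $E_c$. For a lattice $X\subset E$ put $X_{\ge c}=X\cap\bigoplus_{c'\ge c}E_{c'}$, define $X_{>c}$ and $X_{\le c}$ similarly, and set

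$$\operatorname{gr}_{W'}X=\bigoplus_c\mathrm{pr}_c(X_{\ge c}),\qquad \operatorname{gr}^-_{W'}X=\bigoplus_c\mathrm{pr}_c(X_{\le c}).$$

These are again lattices in $E$. We regard $H$ as a lattice in the left module $KH=\bigoplus_\lambda\operatorname{End}(V^\lambda)$.

**Theorem 1.4.**

(a) *Each $V^\lambda$ has a free $H$-stable lattice $S^\lambda$ and an invariant symmetric form $\langle\,,\rangle$ such that $\operatorname{gr}_WH=\bigoplus_\lambda\mathfrak a_\lambda$, where $\mathfrak a_\lambda$ is spanned by the operators $x\mapsto\langle v,x\rangle u$ with $u,v\in S^\lambda$. The lattice is unique up to a scalar. Given the lattice, the form is unique up to a unit of $A$, and it is $A$-valued on $S^\lambda$.*

(b) *There are free lattices $M_{\lambda\nu}\subset\operatorname{Hom}_{KH'}(V^\nu,V^\lambda)$ such that*

$$\operatorname{gr}_{W'}S^\lambda=\bigoplus_\nu M_{\lambda\nu}\otimes S^\nu .$$

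(c) *Define a form $G_{\lambda\nu}$ on $M_{\lambda\nu}$ by $\langle\varphi u,\varphi'v\rangle=G_{\lambda\nu}(\varphi,\varphi')\langle u,v\rangle$. The forms in* (a) *can be normalized, simultaneously for all standard parabolic subgroups, so that each $M_{\lambda\nu}$ has a basis in which*

$$\det G_{\lambda\nu}=g_{\lambda\nu}.$$

*If $m_{\lambda\nu}=0$, then $g_{\lambda\nu}=1$.*

The proof occupies sections 2 and 3.

*Paths*

Let $\{1\}=W_0\subset\cdots\subset W_n=W$ be any chain of standard parabolic subgroups. Let $z_i$ be the square of $T_w$ for the longest element $w$ of $W_i$. In the branching graph, label the edges $e$ from $\nu\in\hat W_{i-1}$ to $\lambda\in\hat W_i$ by the elements $\varphi_e$ of a basis of $M_{\lambda\nu}$ chosen as in (c). For a path $L$ with edges $e_1,\dots,e_n$ and vertices $\lambda^{(0)},\dots,\lambda^{(n)}=\lambda$, put

$$v_L=\varphi_{e_n}\cdots\varphi_{e_1}(1)\in V^\lambda,\qquad \operatorname{wt}(L)=\bigl(c(\lambda^{(n)}),\dots,c(\lambda^{(1)})\bigr).$$

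Weights are ordered lexicographically.

**Theorem 1.5.** *The $v_L$ form a seminormal basis of $V^\lambda$, and $z_iv_L=q^{2c(\lambda^{(i)})}v_L$.*

(a) *The lattice $S^\lambda$ has an $A$-basis of the form*

$$b_L=v_L+\sum_{\operatorname{wt}(M)>\operatorname{wt}(L)}r_{ML}v_M,\qquad r_{ML}\in K.$$

*Whether or not the weights separate the paths,*

$$v_L=\prod_{i=1}^n\ \prod_{c\ne c(\lambda^{(i)})}\frac{z_i-q^{2c}}{q^{2c(\lambda^{(i)})}-q^{2c}}\ b_L,$$

*where $c$ runs over the contents of $W_i$.*

(b) *Paths with different vertices give orthogonal vectors. The Gram matrix of the paths through given vertices is $\bigotimes_iG_{\lambda^{(i)}\lambda^{(i-1)}}$. In particular, if the chain is multiplicity free, the basis is orthogonal and*

$$\gamma_L:=\langle v_L,v_L\rangle=\prod_{i=1}^ng_{\lambda^{(i)}\lambda^{(i-1)}} .$$

*Proof.* The first assertion and (b) follow from the definition of $v_L$ and Theorem 1.4(c), since distinct isotypic components are orthogonal.

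For (a), use induction on $n$. By Theorem 1.4(b), the vectors $\varphi_e(b_{L'})$ form a basis of $\operatorname{gr}_{W_{n-1}}S^\lambda$. Lifting them to $S^\lambda$ gives a basis, and the lifting adds only terms of larger content at level $n-1$. The displayed operator fixes $v_L$ and kills every $v_M$ of a different weight. ∎

In the multiplicity free case each $v_L$ is determined up to sign by the lattices and forms. If $(T_s)_{ML}$ is the coefficient of $v_M$ in $T_sv_L$, then

$$(T_s)_{ML}\,\gamma_M=(T_s)_{LM}\,\gamma_L. \tag{1.6}$$

The products $(T_s)_{ML}(T_s)_{LM}$ do not depend on the normalization. So (1.6) fixes, up to signs, the constants which are left free in [Ra, Proposition 1.12(b)].

*Specialization*

For a sequence $\pi$ of vertices ending at $\lambda$, let $m_i$ and $g_i$ be the multiplicity and the factor (1.3) at the $i$th step. The corresponding block of the Gram matrix has determinant

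$$D_\pi=\prod_ig_i^{\,m_1\cdots m_n/m_i}.$$

**Corollary 1.7.** *Let $\mathfrak p$ be a prime ideal of $A$. The following are equivalent:*

(i) *every $D_\pi$ is a unit of $A_{\mathfrak p}$;*

(ii) *the $v_L$ form a basis of $S^\lambda_{\mathfrak p}$, and the form is nondegenerate modulo $\mathfrak p$.*

*In this case the seminormal matrices specialize at $\mathfrak p$ to an absolutely irreducible representation.*

*Proof.* Orthogonal summands of a unimodular lattice are unimodular, so (ii) implies (i).

Assume (i), and list the paths by decreasing weight, keeping each block together. The $b_L$ in any initial set of blocks span a unimodular sublattice, since their Gram determinant is a product of $D_\pi$'s. Orthogonal projection onto such a sublattice preserves $S^\lambda_{\mathfrak p}$. Now $b_L-v_L$ is the projection of $b_L$ onto the preceding blocks, so (ii) follows.

Finally, under (ii) the localization of $\mathfrak a_\lambda$ is all of $\operatorname{End}(S^\lambda_{\mathfrak p})$, and $\mathfrak a_\lambda$ lies in the image of $H$. ∎

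## 2. DETERMINANTS IN CATEGORY $\mathcal O$

Fix $k_0\in\operatorname{Hom}(\Lambda,\mathbb C)$, and let $q_0$ be the point of $\operatorname{Spec}A$ at which $q^\alpha=e^{\pi ik_0(\alpha)}$. Let $R$ be the completed local ring of $\operatorname{Hom}(\Lambda,\mathbb C)$ at $k_0$, and let $F$ be its fraction field. Each $\alpha\in\Lambda$ defines a linear function $k(\alpha)\in R$. The substitution $q^\alpha=e^{\pi ik(\alpha)}$ identifies $R$ with the completion of $A$ at $q_0$. In this section $\doteq$ means equality up to a unit of $R$.

The rational Cherednik algebra over $R$ is generated by $W$, commuting elements $x\in\mathfrak h^*$ and commuting elements $y\in\mathfrak h$, with

$$[y,x]=x(y)-\sum_tk(\omega_t)\,\alpha_t(y)\,x(\alpha_t^\vee)\,t .$$

The standard module $\Delta(\lambda)$ is $R[\mathfrak h]\otimes\lambda$, with $y$ acting by Dunkl operators. The costandard module $\nabla(\lambda)$ is the same graded $W$-module, with $y$ acting by ordinary derivatives. There is a graded homomorphism $\iota:\Delta(\lambda)\to\nabla(\lambda)$ which is the identity in degree $0$.

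For dual bases $x_a$ and $y_a$, the element

$$\mathrm{eu}=\sum_ax_ay_a-\sum_tk(\omega_t)t$$

acts in degree $m$ by $m-k(c(\lambda))$. So $\sum x_ay_a$ acts on the $\mu$-isotypic part in degree $m>0$ by the nonzero scalar $m-k(c(\lambda)-c(\mu))$. Thus no nonzero vector of positive degree in $\Delta(\lambda)$ is killed by $\mathfrak h$, and $\iota$ is an isomorphism over $F$. We regard $\iota$ as an inclusion.

We use the following known facts.

**(2.1)** ([GGOR], [Ro, §§4–5].) Category $\mathcal O$ is the category of finitely generated modules over an $R$-algebra which is free of finite rank. It is a highest weight category over $R$, in which $\lambda>\mu$ when $k_0(c(\lambda)-c(\mu))\in\mathbb Z_{>0}$. Over $F$ it is semisimple. In particular:

- projective objects have standard filtrations, and the decomposition matrix is unitriangular;
- $\operatorname{Ext}^1(\Delta(\mu),\Delta(\lambda))$ and $\operatorname{Ext}^1(\nabla(\lambda),\nabla(\mu))$ vanish unless $\lambda>\mu$;
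- $\operatorname{Ext}^1(\Delta(\mu),\nabla(\lambda))=0$, and $\operatorname{Hom}(\Delta(\mu),\nabla(\lambda))$ is $R\iota$ if $\mu=\lambda$ and $0$ otherwise.

**(2.2)** ([GGOR, §5], [Ro, §5.2].) The monodromy functor is $\mathrm{KZ}=\operatorname{Hom}(P,-)$ for a projective object $P$ with $\operatorname{End}(P)^{\mathrm{op}}=RH$. We orient and scale the monodromy generators so that $T_s$ acts on $\mathrm{KZ}\,\Delta(\mathrm{triv})$ by $q^{\omega_s}$. Then $F\otimes\mathrm{KZ}\,\Delta(\lambda)\cong F\otimes V^\lambda$. The labels agree because traces of monodromy are entire functions of the parameters.

**(2.3)** ([BE], [Sh, Theorem 2.1]; over $R$, [RSVV, §6] and [Lo2].) There is an exact $R$-linear functor $\operatorname{Res}:\mathcal O(W)\to\mathcal O(W')$, which $\mathrm{KZ}$ intertwines with restriction from $RH$ to $RH'$. The object $\operatorname{Res}\Delta(\lambda)$ has a standard filtration with multiplicities $m_{\lambda\nu}$, and $\operatorname{Res}\nabla(\lambda)$ has a costandard filtration.

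Over $\mathbb C$, the assertion about $\Delta(\lambda)$ is [Sh, Proposition 1.9]. The assertion about $\nabla(\lambda)$ follows because $\operatorname{Res}$ commutes with graded duality ([BE, §3], [Lo1]). Both lift to $R$ by [Ro, Proposition 4.30].

*Relative determinants*

For free $R$-lattices $X,Y$ in one $F$-vector space, let $[Y:X]\in F^\times/R^\times$ be the determinant of a basis of $X$ written in terms of a basis of $Y$.

Now let $X,Y$ be $R$-free objects of $\mathcal O$ which are identified over $F$. Every exact $R$-linear functor $E$ from $\mathcal O$ to finitely generated $R$-modules is represented by a projective object. By unitriangularity, the numbers $\operatorname{rk}E\Delta(\mu)$ identify the Grothendieck group of these functors with $\mathbb Z^{\hat W}$. Since $[EY:EX]$ is multiplicative in $E$, there are unique elements $[Y:X]_\mu\in F^\times/R^\times$ such that

$$[EY:EX]=\prod_\mu[Y:X]_\mu^{\operatorname{rk}E\Delta(\mu)}\qquad\text{for all }E. \tag{2.4}$$

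Let $\delta=c(\lambda)-c(\mu)$ and $j=k_0(\delta)$. Put

$$\eta_{\lambda\mu}=(j-k(\delta))^{a_{\lambda\mu}(j)}\quad\text{if } j\in\mathbb Z_{>0},\qquad \eta_{\lambda\mu}=1\quad\text{otherwise.}$$

**Proposition 2.5.** $[\nabla(\lambda):\Delta(\lambda)]_\mu\doteq\eta_{\lambda\mu}$.

*Proof.* For $X\in\mathcal O$ and $b\in\mathbb C$, let $X[b]$ be the summand on which $\mathrm{eu}-b$ is nilpotent modulo the maximal ideal of $R$. The functors

$$E_i(X)=\operatorname{Hom}_W\Bigl(\mu,\ {\textstyle\bigwedge^i}\mathfrak h^*\otimes X[-k_0(c(\mu))-i]\Bigr)$$

are exact. The Koszul complex is exact in positive total degree, so $\sum_i(-1)^i\operatorname{rk}E_i\Delta(\mu')$ is $1$ if $\mu'=\mu$ and $0$ otherwise. By (2.4), the required element is $\prod_i(\det\iota_i)^{(-1)^i}$, where $\iota_i$ is the map induced by $\iota$ on

$$C^i=\operatorname{Hom}_W\bigl(\mu,\ {\textstyle\bigwedge^i}\mathfrak h^*\otimes R[\mathfrak h]_{j-i}\otimes\lambda\bigr).$$

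This product is $1$ unless $j$ is a positive integer, which we now assume.

Write $\mathsf e$ and $\mathsf i$ for exterior and interior multiplication. Let $\partial=\sum\mathsf i(y_a)\otimes x_a$ be the Koszul differential. Let $d_k$ and $d_0$ be the operators $\sum\mathsf e(x_a)\otimes y_a$ for $\Delta(\lambda)$ and $\nabla(\lambda)$ respectively. Then $\iota d_k=d_0\iota$ and $\partial d_0+d_0\partial=j$. Since $\mathsf e(\alpha_t)\mathsf i(\alpha_t^\vee)=1-t$ on $\bigwedge\mathfrak h^*$, the commutation relation gives, as in [DO],

$$\partial d_k+d_k\partial=\mathrm{eu}+i+\sum_tk(\omega_t)\,t\otimes t=j-k(\delta)=:\varepsilon\qquad\text{on }C^i .$$

Let $Z^i=\ker\partial\cap C^i$, and let $n_i$ be its rank. Then $C^i=Z^i\oplus d_0Z^{i-1}$, and $d_0$ is injective on $Z^{i-1}$. The map

$$\tau_i:Z^i\oplus Z^{i-1}\to C^i,\qquad (z,z')\mapsto z+d_kz',$$

has determinant $\doteq\varepsilon^{n_{i-1}}$, because $\partial d_kz'=\varepsilon z'$.

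Let $\sigma_i$ be the $Z^i$-component of the restriction of $\iota_i$ to $Z^i$. As $d_0^2=0$, we have $\iota_i\tau_i(z,z')=\iota_iz+d_0\sigma_{i-1}z'$. This map is block triangular, so

$$\varepsilon^{n_{i-1}}\det\iota_i\doteq\det\sigma_i\,\det\sigma_{i-1}.$$

The right sides cancel in the alternating product, and what remains is $\varepsilon$ to the power

$$\sum_i(-1)^in_i=\sum_i(-1)^{i-1}\,i\operatorname{rk}C^i .$$

By Newton's identity, the virtual representation $\sum_i(-1)^{i-1}i\,\bigwedge^i\mathfrak h^*\otimes\mathbb C[\mathfrak h]_{j-i}$ has character $w\mapsto\operatorname{tr}(w^j,\mathfrak h)$. So the exponent is $a_{\lambda\mu}(j)$. ∎

*Branching*

Call $k_0$ *admissible* if $k_0(\delta)\in\mathbb Z_{>0}$ implies $\delta>0$, whenever $\delta$ is a difference of two contents of $W$ or of two contents of $W'$. Put

$$S_\lambda=\mathrm{KZ}\,\Delta(\lambda)\ \subset\ N_\lambda=\mathrm{KZ}\,\nabla(\lambda)\ \subset\ F\otimes V^\lambda .$$

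**Proposition 2.6.** *Let $k_0$ be admissible.*

(a) $\operatorname{gr}_W(RH)=\bigoplus_\lambda\operatorname{Hom}_R(N_\lambda,S_\lambda)$.

(b) *There are free $R$-lattices $M_\nu$ and $M'_\nu$ in $F\otimes\operatorname{Hom}_{KH'}(V^\nu,V^\lambda)$ such that*

$$\operatorname{gr}_{W'}S_\lambda=\bigoplus_\nu M_\nu\otimes S_\nu,\qquad\operatorname{gr}^-_{W'}N_\lambda=\bigoplus_\nu M'_\nu\otimes N_\nu,$$

$$[M'_\nu:M_\nu]\doteq\prod_\mu\eta_{\lambda\mu}^{\,m_{\mu\nu}}\Big/\prod_\kappa\eta_{\kappa\nu}^{\,m_{\lambda\kappa}} .$$

*Proof.* Define $\operatorname{gr}$ and $\operatorname{gr}^-$ for $R$-free objects of $\mathcal O$ as in section 1, using the isotypic decomposition over $F$. These operations commute with exact functors.

By admissibility and (2.1), a standard filtration can be rearranged with the larger contents in the subobjects, and standard objects of equal content have no extensions. So if $X$ has a standard filtration, then $\operatorname{gr}X$ is a direct sum of objects $U\otimes\Delta(\lambda)$, with $U$ a free $R$-module. The same holds for costandard filtrations and $\operatorname{gr}^-$.

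(a) Write $\operatorname{gr}P=\bigoplus U_\lambda\otimes\Delta(\lambda)$, and let $c=c(\lambda)$. Neither $P/P_{\ge c}$ nor $P_{>c}$ involves $\Delta(\lambda)$. By (2.1), restriction therefore gives an isomorphism

$$N_\lambda=\operatorname{Hom}(P,\nabla(\lambda))\cong\operatorname{Hom}(U_\lambda\otimes\Delta(\lambda),\nabla(\lambda))=U_\lambda^* .$$

Applying $\mathrm{KZ}$ gives $\operatorname{gr}_W(RH)=\bigoplus U_\lambda\otimes S_\lambda$. An element $u\otimes x$ of the summand $\lambda$ acts on $f\in N_\lambda$ by composition, with result $f(u)\,\iota x$. This proves (a).

(b) Put $X=\operatorname{Res}\Delta(\lambda)$ and $Y=\operatorname{Res}\nabla(\lambda)$. By (2.3),

$$\operatorname{gr}X=\bigoplus_\nu M_\nu\otimes\Delta(\nu),\qquad\operatorname{gr}^-Y=\bigoplus_\nu M'_\nu\otimes\nabla(\nu),$$

and applying $\mathrm{KZ}$ gives the two decompositions.

We compute $[Y:X]_\nu$ in two ways. Applying (2.4) for $W$ to the functors $E\circ\operatorname{Res}$, and using Proposition 2.5, gives

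$$[Y:X]_\nu\doteq\prod_\mu\eta_{\lambda\mu}^{\,m_{\mu\nu}} .$$

On the other hand, a basis of $EX$ adapted to the filtration differs from a basis of $E\operatorname{gr}X$ by a block unitriangular matrix, and likewise for $Y$. Hence

$$[Y:X]_\nu=[\operatorname{gr}^-Y:\operatorname{gr}X]_\nu\doteq[M'_\nu:M_\nu]\prod_\kappa\eta_{\kappa\nu}^{\,m_{\lambda\kappa}},$$

by Proposition 2.5 for $W'$. ∎

## 3. PROOF OF THEOREM 1.4

Every point $q_0$ has an admissible $k_0$ above it. To see this, choose $\xi\in\operatorname{Hom}(\Lambda,\mathbb Z)$ which is positive on the finitely many positive differences of contents, and add a large even multiple of $\xi$ to any $k_0$ above $q_0$.

All the constructions below commute with the flat extensions $A\to R$, and equality of lattices can be checked after these extensions. We shall use the theorem that finitely generated projective modules over a Laurent polynomial ring over a principal ideal domain are free [Sw].

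*Step 1. The lattices.* Put $\mathfrak a_\lambda=e_\lambda\operatorname{gr}_WH$. By Proposition 2.6(a), $\operatorname{gr}_WH=\bigoplus\mathfrak a_\lambda$. Choose $0\ne v\in V^\lambda$, let $S^\lambda$ be the reflexive hull of $\mathfrak a_\lambda v$, and put

$$N^\lambda=\{x\in V^\lambda\mid\mathfrak a_\lambda x\subset S^\lambda\}.$$

Over $R$, the lattice $\mathfrak a_\lambda v$ becomes a fractional ideal times $S_\lambda$. Since $R$ is factorial, its hull is a scalar multiple of $S_\lambda$. After rescaling the isomorphism in (2.2), we have $RS^\lambda=S_\lambda$, and then $RN^\lambda=N_\lambda$.

Thus $S^\lambda$ and $N^\lambda$ are locally free, hence free, and $\mathfrak a_\lambda=\operatorname{Hom}_A(N^\lambda,S^\lambda)$. Also $S^\lambda\subset N^\lambda$, and both are $H$-stable. Since $A$ is factorial, the same hull argument shows that an equality $\mathfrak a_\lambda=\operatorname{Hom}_A(N,S)$, with $N$ and $S$ free, determines $S$ up to a scalar.

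*Step 2. The forms.* The involution $*$ preserves $H$ and fixes every $e_\mu$, so it preserves $\mathfrak a_\lambda$. Taking adjoints for $B_\lambda$ gives

$$\mathfrak a_\lambda=\operatorname{Hom}_A\bigl((S^\lambda)^\vee,(N^\lambda)^\vee\bigr),$$

where $\vee$ denotes the dual lattice. So $(N^\lambda)^\vee$ is a scalar multiple of $S^\lambda$. Hence there is a multiple $\langle\,,\rangle=\beta_\lambda B_\lambda$, unique up to a unit, for which $N^\lambda=(S^\lambda)^\vee$. This proves (a).

*Step 3. Branching.* Let $M_{\lambda\nu}$ be the set of $H'$-homomorphisms $\varphi$ with $\varphi S^\nu\subset\operatorname{gr}_{W'}S^\lambda$. Then $RM_{\lambda\nu}=M_\nu$ in Proposition 2.6(b). So $M_{\lambda\nu}$ is free, and (b) holds.

The filtration of $S^\lambda$ by contents now has free quotients, so it splits over $A$. It follows that $\operatorname{gr}^-_{W'}N^\lambda$ is the dual lattice of $\operatorname{gr}_{W'}S^\lambda$. That is, it equals $\bigoplus M_{\lambda\nu}^\vee\otimes N^\nu$. Therefore $M'_\nu=RM_{\lambda\nu}^\vee$, and for every admissible $k_0$,

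$$\det G_{\lambda\nu}\doteq\prod_\mu\eta_{\lambda\mu}^{\,m_{\mu\nu}}\Big/\prod_\kappa\eta_{\kappa\nu}^{\,m_{\lambda\kappa}} . \tag{3.1}$$

*Step 4. The divisor.* Let $\mathcal D$ be the finite set of irreducible components of the hypersurfaces $q^{2\delta}=1$, where $\delta$ runs over the nonzero differences of contents of $W$ and of $W'$. Let $D$ be any irreducible hypersurface in $\operatorname{Spec}A$. Choose $q_0\in D$ lying on no member of $\mathcal D$ other than $D$.

If $D\notin\mathcal D$, then no $k_0(\delta)$ is an integer. So $k_0$ is admissible, and every $\eta$ and every $h$ is a unit at $q_0$.

Otherwise $D$ is given by $q^\theta=e^{\pi i\rho}$, with $\theta>0$ primitive and $0<\rho\le2$. Choose $k_0$ above $q_0$ with $k_0(\theta)=\rho$. If $k_0(\delta)$ is an integer, then $D$ is a component of $q^{2\delta}=1$. So $\delta=d\theta$ for an integer $d$, and $k_0(\delta)=d\rho$. Hence $k_0$ is admissible.

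If here $d>0$, then $j=d\rho$ lies between $1$ and $2d$. The only factor of (1.2) which vanishes at $q_0$ is the one with this index, and

$$1-e^{-\pi i\rho}q^\theta\doteq\rho-k(\theta)\doteq j-k(\delta).$$

If $k_0(\delta)$ is not an integer, no factor of (1.2) vanishes at $q_0$.

So in all cases $h\doteq\eta$, for both $W$ and $W'$. By (3.1), the quotient $\det G_{\lambda\nu}/g_{\lambda\nu}$ has order zero along every $D$. It is therefore a unit of $A$.

*Step 5. The unit.* Let $\operatorname{val}:K^\times\to\Lambda$ be the exponent of the lowest term. Multiply each form by a monomial so that $\operatorname{val}\beta_\lambda=0$.

By (1.1), if $x\ne0$ is defined over $\mathbb R(\Lambda)$, then $B_\lambda(x,x)$ is a nonzero sum of squares, so its valuation lies in $2\Lambda$. Diagonalizing $G_{\lambda\nu}$ in a basis defined over $\mathbb R(\Lambda)$, we see that $\operatorname{val}\det G_{\lambda\nu}\in2\Lambda$ in every basis.

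The lowest term of $g_{\lambda\nu}$ is $1$. So the unit in Step 4 is a square in $A$, and it is removed by rescaling one basis vector. If $m_{\lambda\nu}=0$, then $g_{\lambda\nu}$ is a unit with lowest term $1$, so it equals $1$. ∎

## 4. EQUAL PARAMETERS

In this section $\Lambda=\mathbb Z$ and every $\omega_t=1$. Let $C_w$ be the Kazhdan-Lusztig basis with $C_s=T_s+q^{-1}$.

**Lemma 4.1.** *For every $W'$ and every $c$, the lattice $H_{\ge c}$, formed for the left action of $H'$, is spanned by a subset of the $C_w$. For Weyl groups this also holds over $\mathbb Z[q^{\pm1}]$.*

*Proof.* The content is constant on the representations attached to a two-sided cell, and it increases weakly as one descends in the two-sided order [CGG, §4]. So the ideal $H'_{\ge c}$ is spanned by the $C_u$ for $u$ in a lower set $U$ of that order. Since $H$ is free over $H'$, we have $H_{\ge c}=H'_{\ge c}H$. By Geck's theorem on the induction of cells [Ge1], this is spanned by the $C_{uy}$ with $u\in U$ and $y$ minimal in $W'y$. ∎

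Let $W''\subset W'\subset W$ be standard parabolic subgroups. The idempotents which define their filtrations commute, so the lemma gives the following.

**(4.2)** The projections of the $C_w$ form a basis of $\operatorname{gr}_{W''}\operatorname{gr}_WH$. The steps of the $W'$-filtration of this lattice are spanned by subsets of this basis. The operations $\operatorname{gr}_{W'}$ and $\operatorname{gr}_{W''}$ commute on $\operatorname{gr}_WH$.

*The diagonal entries*

Let $s\notin W''$ be a simple reflection which commutes with $W''$. Fix $\lambda\in\hat W$ and $\rho\in\hat W''$. Let $\rho^+$ be the extension of $\rho$ to $W''\times\langle s\rangle$ which is trivial on $s$.

Suppose that the $\nu\in\hat W'$ lying between $\rho$ and $\lambda$ have $m_{\lambda\nu}m_{\nu\rho}=1$ and have distinct contents. Then $\operatorname{Hom}_{KH''}(V^\rho,V^\lambda)$ has the seminormal basis $v_\nu=\varphi_{\lambda\nu}\varphi_{\nu\rho}$. Let $\Pi$ be the matrix of $(T_s+q^{-1})/(q+q^{-1})$ in this basis.

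**Theorem 4.3.** *Each diagonal entry of $\Pi$ takes the value $0$ or $1$ at $q=0$. If $D$ is the set of $\nu$ for which the value is $1$, then*

$$\det(\Pi_{\nu\nu'})_{\nu,\nu'\in D}=\frac1{g_{\lambda\rho^+}}\prod_{\nu\in D}\frac{g_{\lambda\nu}\,g_{\nu\rho}}{1+q^2}.$$

*Proof.* Put $M=M_{\lambda\rho}$, and let $M^+$ be the sublattice on which $T_s=q$. The $(\lambda,\rho)$-summand of $\operatorname{gr}_{W''}\operatorname{gr}_WH$ is $M\otimes S^\rho\otimes S^\lambda$. We apply (4.2) to $W'$ and to $W''\times\langle s\rangle$.

The commutation statement gives $\operatorname{gr}_{W'}M=\bigoplus Av_\nu$ and $M^+=M_{\lambda\rho^+}M_{\rho^+\rho}$. Formula (1.3) gives $g_{\rho^+\rho}=1+q^2$. So $M^+$ has Gram determinant $(1+q^2)^{\operatorname{rk}M^+}g_{\lambda\rho^+}$.

The statement about subsets of a basis shows that $M/(M^++M_{>c})$ is torsion free. Hence the image of $M^+\cap M_{\ge c}$ in $M_{\ge c}/M_{>c}$ is zero or everything. So there is a set $D$ such that $M^+$ has a basis

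$$v_\nu+(\text{terms of larger content}),\qquad\nu\in D.$$

Let $U$ be the matrix of this basis, and let $\gamma$ be the diagonal matrix with entries $g_{\lambda\nu}g_{\nu\rho}$. Since $\Pi$ is the orthogonal projection onto $KM^+$,

$$\Pi=U(U^{\mathsf T}\gamma U)^{-1}U^{\mathsf T}\gamma .$$

The rows of $U$ indexed by $D$ form a unitriangular matrix. This proves the formula up to a unit of $A$.

It remains to evaluate at $q=0$. Work over $\mathbb R((q))$, and declare the basis $T_{w^{-1}}^{-1}$ of $H$ to be orthonormal. This form is invariant, and $C_w\equiv T_{w^{-1}}^{-1}$ modulo $q$. Every orthogonal projection is regular at $q=0$. The projection onto the span of a set of $C_w$'s reduces to the corresponding coordinate projection.

By Lemma 4.1, this applies to left multiplication by $e^+=C_s/(q+q^{-1})$ and by $e_{\ge c}=\sum_{c(\nu)\ge c}e_\nu$. It also applies to the projection $Q$ onto the intersection of their images. So $Q\equiv e^+e_{\ge c}$ modulo $q$. All three operators commute with $e_\lambda e_\rho$. Taking traces against $e_\lambda e_\rho$ gives

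$$\sum_{c(\nu)\ge c}\Pi_{\nu\nu}(0)=\operatorname{rk}(M^+\cap M_{\ge c})=\#\{\nu\in D\mid c(\nu)\ge c\}.$$

Thus $\Pi_{\nu\nu}(0)$ is $1$ on $D$ and $0$ off $D$. For small real $q>0$, the matrix $\Pi$ is diagonally conjugate to a real orthogonal projection, whose off-diagonal entries must then tend to zero. So both sides of the formula equal $1$ at $q=0$, and the unit is $1$. ∎

If $\Pi$ is a nondiagonal $2\times2$ matrix, then $D$ consists of the $\nu$ of smaller content. In that case Theorem 4.3 and (1.6) determine the whole block up to the sign of its off-diagonal entries.

*Weyl groups over the integers*

Let $W$ be a Weyl group. Let $\mathbb Z'$ be obtained from $\mathbb Z$ by inverting the bad primes of $W$, and put $\mathcal A=\mathbb Z'[q^{\pm1}]$. The field $\mathbb Q(q)$ splits $H$. The Schur elements of $W$ and of its parabolic subgroups are units of $\mathcal A$ times products of cyclotomic polynomials [GP, Chapters 9–11].

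**Theorem 4.4.** *Theorems* 1.4 *and* 1.5 *and Corollary* 1.7 *hold over $\mathcal A$, except that each $g_{\lambda\nu}$ is multiplied by a positive unit of $\mathbb Z'$.*

*Proof.* Define $\mathfrak a_\lambda$, $S^\lambda$, $N^\lambda$ and $M_{\lambda\nu}$ over $\mathcal A$ as in section 3. Since $\mathcal A$ is regular of dimension two, reflexive lattices are projective, hence free. Equalities between them can be checked at primes of height one.

At a prime which meets $\mathbb Z'$ in zero, the two equalities

$$\operatorname{gr}_WH=\bigoplus_\lambda\operatorname{Hom}(N^\lambda,S^\lambda),\qquad\operatorname{gr}_{W'}S^\lambda=\bigoplus_\nu M_{\lambda\nu}\otimes S^\nu$$

follow from Theorem 1.4 by faithfully flat descent. At a prime $(p)$ all the Schur elements are units, so $H$ and $H'$ become direct sums of matrix algebras over $\mathcal A_{(p)}$. There $\operatorname{gr}$ has no effect, $N^\lambda=S^\lambda$, and both equalities are clear.

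The lattices $S^\lambda$ and $N^\lambda$ are reflexive by construction, and $\operatorname{gr}_WH$ is free by Lemma 4.1. So the first equality holds over $\mathcal A$. By (4.2), $\operatorname{gr}_{W'}S^\lambda$ is then a summand of a free module. It is therefore reflexive, as is $M_{\lambda\nu}$, and the second equality holds over $\mathcal A$.

Normalize the forms as in Step 2. At $(p)$, both $S^\lambda$ and $S^\nu$ are self-dual, so $\det G_{\lambda\nu}$ is a unit there. By Step 4, this element of $\mathbb Q(q)$ equals $uq^mg_{\lambda\nu}$, where $g_{\lambda\nu}$ is a quotient of products of cyclotomic polynomials. These polynomials are primitive, so $u$ is a unit of $\mathbb Z'$.

If each $\beta_\lambda$ is normalized to have a positive constant as its lowest term, Step 5 shows that $u>0$ and that $m$ is even, and so can be made zero. The proofs of Theorem 1.5 and Corollary 1.7 are unchanged. ∎

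The Schur elements are also units at the prime $(q-1)$, so every $g_{\lambda\nu}(1)$ is finite and nonzero. Setting $q=1$ therefore gives rational seminormal bases for the Weyl group itself. For a multiplicity free chain, their norms are the numbers $\prod_i g_{\lambda^{(i)}\lambda^{(i-1)}}(1)$, up to products of bad primes.

## 5. TYPES $E_8$ AND $H_4$

Return to arbitrary parameters. The inclusions

$$A_{n-1}\subset A_n,\quad B_{n-1}\subset B_n,\quad D_{n-1}\subset D_n,\quad A_1\subset I_2(m),$$

$$I_2(5)\subset H_3,\quad B_3\subset F_4,\quad D_5\subset E_6\subset E_7$$

are multiplicity free. The inclusions $E_7\subset E_8$ and $H_3\subset H_4$ have multiplicities at most two. (See [Ra, §2] and the character tables in [GP].) So every finite Coxeter group has a chain in which all multiplicities are at most two. Fix such a chain.

For $w\in W_i$ define

$$x_{i,w}=\sum_{u\in W_i}T_uT_wT_{u^{-1}},\qquad y_{i,w}=\sum_{u\in W_{i-1}}T_u\,(T_w-T_{w^{-1}})\,T_{u^{-1}} .$$

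Let $\tilde K$ be obtained from $K$ by adjoining $\sqrt{g_{\lambda\nu}}$ for each double edge.

**Theorem 5.1.** *The elements $x_{i,w}$ and $y_{i,w}$ all commute. Their eigenvalues generate $\tilde K$ over $K$, and their joint eigenspaces in $\bigoplus_\lambda\tilde K\otimes V^\lambda$ are one-dimensional.*

*A seminormal basis of joint eigenvectors is obtained by replacing the basis of $M_{\lambda\nu}$, on each double edge, by a pair of vectors $\varphi_\pm$ with*

$$G_{\lambda\nu}(\varphi_\pm,\varphi_\pm)=0,\qquad G_{\lambda\nu}(\varphi_+,\varphi_-)^2=-g_{\lambda\nu}.$$

*This change of basis has determinant one.*

*Proof.* The elements $T_u$ and $T_{u^{-1}}$ form dual bases of the symmetric algebra $H'$. So the map

$$\operatorname{Tr}_{W'}(h)=\sum_{u\in W'}T_uhT_{u^{-1}}$$

takes $KH$ into the centralizer of $H'$, and it commutes with $*$. It is onto the centralizer, because $\operatorname{Tr}_{W'}(1)$ is central and invertible in $KH'$.

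Hence the $x_{i,w}$ span the center of the Hecke algebra of $W_i$. The $y_{i,w}$ span the elements $h$ with $h^*=-h$ in the centralizer of level $i-1$ in level $i$.

This centralizer is $\bigoplus_{\lambda,\nu}\operatorname{End}(KM_{\lambda\nu})$, and $*$ acts on each summand as the adjoint for $G_{\lambda\nu}$. Its skew part is therefore $\bigoplus\mathfrak{so}(G_{\lambda\nu})$. A single edge contributes zero. A double edge contributes the line spanned by

$$G_{\lambda\nu}^{-1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

So all the elements commute. By Theorem 1.4(c), this matrix has the eigenvalues $\pm(-g_{\lambda\nu})^{-1/2}$, and its eigenlines are the two isotropic lines.

Thus the $x_{i,w}$ determine the vertices of a path, and the $y_{i,w}$ determine its edges. Scale the isotropic vectors so that the change of basis has determinant one. Then $-G_{\lambda\nu}(\varphi_+,\varphi_-)^2=\det G_{\lambda\nu}=g_{\lambda\nu}$. ∎

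So in every type there is a canonical decomposition into seminormal lines. In the basis just described, the Gram matrix is monomial, and its nonzero entries are products of factors $g_{\lambda\nu}$ and $\sqrt{-g_{\lambda\nu}}$.

## 6. TYPES $A_{n-1}$, $G_2$ AND $H_3$

*Type $A_{n-1}$*

On the permutation representation, $\operatorname{tr}(w^j)$ is the sum over $r\mid j$ of $r$ times the number of $r$-cycles of $w$. So for $\lambda\ne\mu$, in the notation of symmetric functions,

$$a_{\lambda\mu}(j)=\sum_{r\mid j}\langle p_r^\perp s_\lambda,\,p_r^\perp s_\mu\rangle .$$

Suppose that $\mu$ is obtained from $\lambda$ by moving one box to a position whose content is smaller by $d$. By the Murnaghan-Nakayama rule, the term $r=1$ is $1$, the term $r=d$ is $-1$, and the other terms vanish. Hence

$$h_{\lambda\mu}=[d]:=\frac{1-q^{2d}}{1-q^2}.$$

If $b$ is the box $\lambda/\nu$, then (1.3) becomes

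$$g_{\lambda\nu}=\prod_{b'\text{ addable to }\nu}[\operatorname{ct}b-\operatorname{ct}b']\Big/\prod_{b'\text{ removable from }\lambda}[\operatorname{ct}b-\operatorname{ct}b'],$$

where both products are over boxes with $\operatorname{ct}b'<\operatorname{ct}b$. This is the formula of [JMu] and [DJ].

*Type $G_2$*

Use the parameters $p,q$ and the notation of [Ra, §6], with $p$ the larger variable in the lexicographic order. For $\lambda=\phi_{2,1}$, the characters of smaller content are $\phi_{1,6}$ and $\phi''_{1,3}$. In both cases $d=3$. The nonzero exponents equal $1$, and occur at $j=1,5$ and at $j=2,4$ respectively.

Let $L$ and $M$ be the paths on which $T_1$ acts by $p$ and by $-p^{-1}$. Then

$$\gamma_L=1+p^2,\qquad\gamma_M=\frac{(1-pq+p^2q^2)(1+pq^{-1}+p^2q^{-2})}{1+p^2}.$$

The quotient $\gamma_M/\gamma_L$ is exactly the product $bc$ of the off-diagonal entries in [Ra, Theorem 6.11]. By (1.6), these entries become $\pm1$ and $\pm bc$ in the integral normalization.

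*Type $H_3$*

The group is $\mathfrak A_5\times\{\pm1\}$. Denote its characters by their degrees and central signs, with $\mathfrak h=3_-$. Take $\lambda=4_+$, which has content $0$. The characters of smaller content give

$$h_{\lambda,5_-}=1-q+q^2,\qquad h_{\lambda,1_-}=\frac{1+q^5}{1+q^3},$$

$$h_{\lambda,3_+}=1-2\cos\tfrac{2\pi}5\,q+q^2,\qquad h_{\lambda,3'_+}=1-2\cos\tfrac{4\pi}5\,q+q^2 .$$

The restriction of $\lambda$ to $I_2(5)$ is the sum of the two-dimensional representations $\nu_1$ and $\nu_2$, and

$$g_{\lambda\nu_m}=(1-q+q^2)\bigl(1-2\cos\tfrac{2\pi m}5\,q+q^2\bigr).$$

For the chain $A_1\subset I_2(5)\subset H_3$, the four norms are

$$(1+q^2)\,g_{\lambda\nu_m}\qquad\text{and}\qquad\frac{1-2\cos\frac{2\pi m}5\,q^2+q^4}{1+q^2}\,g_{\lambda\nu_m},\qquad m=1,2 .$$

As a check, the sign character of $I_2(5)$ does not occur in $\lambda$. The numerator and denominator of the corresponding factor (1.3) are both $1+q^2+q^4+q^6+q^8$, as Theorem 1.4(c) requires.
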